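\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lcm}{lcm}

\title{The optimal bound on the period of a continued fraction\\ after a M\"obius transformation}
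\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_n$ be the supremum of the factors by which a M\"obius transformation of determinant $\pm n$ can lengthen the period of a continued fraction.
We define an explicit integer $E_n$ and prove that $E_n\le R_n\le E_n+O(1)$ for all $n$.
Moreover, $R_n=E_n$ except possibly when $n$ is a bounded multiple of a prime.
The optimal bound is thus determined exactly for almost all determinants, and up to an absolute additive constant for all of them.
\end{abstract}

\section{Introduction}

The continued fraction of a real quadratic irrational $x$ is eventually periodic, and we write $\per(x)$ for the length of its shortest period.
For a nonsingular integer matrix $N=\smat abcd$, put $h_N(x)=(ax+b)/(cx+d)$.
Without loss of generality, the entries of $N$ will always have no common factor.
We study the best constant
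\[
R_n=\sup\left\{\frac{\per(h_N(x))}{\per(x)}\colon |\det N|=n,\ x\text{ a real quadratic irrational}\right\}.
\]

Cohen \cite{Cohen} introduced this constant for the map $x\mapsto nx$.
He proved that it is finite, evaluated it for infinitely many $n$, such as the powers of a prime $p\equiv3\pmod4$, and conjectured its value in the other cases.
Cusick \cite{Cusick} simplified his proofs.
For general transformations see Paysant-Le Roux \cite{PLR}, and for estimates of the growth of $R_n$ see the survey \cite{MF}.
Using the transducers of Raney \cite{Raney}, \v{R}ada and Starosta \cite[Theorem~1]{RS} obtained an explicit bound $R_n\le S_n$.
They stated a formula for $R_n$ at prime $n$ without proof, and their experiments suggest that $S_n$ can be far too large at composite $n$.

We need some notation for our result.
A rational number $y$ has exactly one expansion $[b_0;b_1,\dots,b_{2l}]$ with an even last index.
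We put
\[
w(y)=2l+1,\qquad G(n)=\sum_{j=0}^{n-1}w(j/n).
\]
The numbers $w(j/t)$ are also the summands of $S_n$. For squarefree $n$ one has $S_n=\sum_{t\mid n}G(t)$.

Let $\PP$ be the set of primes $p\mid n$ with $p\equiv3\pmod 4$.
To each prime $p\mid n$ we attach a number $\eps_p$, which is $0$ except in the following cases:
\begin{itemize}
\item $\eps_2=1$ if $\gcd(n,36)\in\{2,6\}$, or if $n\equiv4\pmod8$ and $\PP=\emptyset$;
\item $\eps_p=1$ if $\PP=\{p\}$, $n$ is odd and $\gcd(p+1,n)=1$;
\item $\eps_p=1$ if $\PP=\{p\}$, $\gcd(n,36)\in\{2,6\}$ and $\gcd(p+1,3n/2)=1$;
\item $\eps_3=-1$ if $\gcd(n,36)=6$ and $|\PP|\ge2$.
\end{itemize}
Finally, set
\[
E_n=\sum_{\substack{d\mid n\\ d\text{ squarefree}}}\Bigl(\prod_{p\mid d}\eps_p\Bigr)G(n/d),
\qquad
\rho_n=\prod_{p\mid n}\Bigl(1+\frac{\eps_p}{p}\Bigr),
\qquad
\kappa=\frac{12\log2}{\pi^2}.
\]
The sum has at most four nonzero terms, and $1\le\rho_n\le2$.

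\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $m_0$ such that, for all $n\ge2$,
\[
E_n\le R_n\le E_n+C .
\]
If $n$ is not of the form $mq$ with $q$ prime and $2\le m<m_0$, then $R_n=E_n$.
In this case, for every $N$ with $|\det N|=n$, the inequalities
\[
\frac1{E_n}\per(x)\le\per(h_N(x))\le E_n\per(x)
\]
hold for all real quadratic irrationals $x$, and neither constant can be improved for that $N$.
\end{theorem}

Only $O(Y/\log Y)$ integers $n\le Y$ are excluded from the exact formula.
The next statement has no exceptions.

\begin{corollary}\label{cor}
For $n\ge3$ we have $R_n=\kappa\rho_n\,n\log n+O(n\log\log n)$.
When $n$ runs through the products of the first $k$ primes, $S_n/R_n\gg\log\log n$.
\end{corollary}

\begin{example}
If $8\mid n$, or if $n$ is odd and $|\PP|\ge2$, then every $\eps_p$ vanishes and $E_n=G(n)$.
For $n=15$ we have $\eps_3=1$ and $\eps_5=0$, so $E_{15}=G(15)+G(5)=53+15=68$, whereas $S_{15}=76$.
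\end{example}

The proof starts by summing weights over an orbit in the projective line modulo $n$.
This approach goes back to Cohen, and the matrix algorithm behind it is that of Ch\^atelet, as used by Cusick.
We have not been able to compare $E_n$ with the text of Cohen's conjecture, and we claim no priority for the shape of the formula.
Our contribution is the matching upper bound.
We classify the long orbits and then compare their weights, using the method of Heilbronn \cite{Heilbronn} and Porter \cite{Porter} together with a character sum estimate.

Section~\ref{sec:prelim} collects notation and auxiliary facts.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:constr}, which also contains a finite expression for $R_n$ valid for every $n$.
Section~\ref{sec:concl} gives numerical values and states what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $A_a=\smat a110$ and $\ee(x)=e^{2\pi ix}$.
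Implied constants are absolute unless indicated otherwise.

\subsection{Finite continued fractions}

For rational $y$, let $s(y)$ be the last index in the shorter of its two expansions.
Thus $1\le w(y)-s(y)\le2$, and $s(y)$ depends only on $y$ modulo $1$.
We have $|s(-y)-s(y)|\le1$. Moreover, $s(1/y)\le s(y)+1$ for $y>0$, and $s(1/y)=s(y)-1$ for $0<y<1$.
In particular, a fixed element of $\GL_2(\Z)$ changes $s$ by a bounded amount.

\begin{lemma}\label{le:length}
Let $b_1,\dots,b_{2l}$ be positive integers and let $y>-[0;b_{2l},\dots,b_1]$ be rational.
Then $z=[b_1;\dots,b_{2l},y]$ is a positive rational number and $s(z)\le s(y)+2l$.
\end{lemma}

\begin{proof}
For $l=0$ we have $z=y>0$.
For $l\ge1$, put $\beta=[0;b_{2l-2},\dots,b_1]$ and $y'=[b_{2l-1};b_{2l},y]$, where $y'=b_{2l-1}$ if $y=0$.
By induction it suffices to show that $y'>-\beta$ and $s(y')\le s(y)+2$.
This is clear for $y\ge0$.
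If $y=-u<0$, the hypothesis says that $v=1/u-b_{2l}>1/(b_{2l-1}+\beta)$.
Hence $u<1$ and $y'=b_{2l-1}-1/v>-\beta$. Finally,
\[
s(y')\le s(1/v)+1\le s(v)+2=s(u)+1\le s(y)+2. \qedhere
\]
\end{proof}

From now on, the convergents $p_i/q_i$ of a rational number are those of its expansion with an even last index.
For real $\alpha$ and $T\ge1$, put
\[
c_T(\alpha)=\#\{i\ge0\colon|\alpha-p_i/q_i|>1/T\}.
\]
This function has period $1$. Every counted convergent has $q_i<\sqrt T$, so $c_T\ll\log 2T$.

The function $c_T$ is a sum of indicators of intervals.
Indeed, for coprime $0<v<u$ and a sign $\sigma$, there is exactly one sequence $b_1,\dots,b_i$ with $(q_i,q_{i-1},(-1)^i)=(u,v,\sigma)$.
Let $\bar v$ be the inverse of $v$ modulo $u$.
Modulo $1$, the numbers whose expansions begin with this sequence form the interval with endpoints
\begin{equation}\label{eq:cyl}
\frac{p_i}{u}\equiv-\frac{\sigma\bar v}{u}
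\qquad\text{and}\qquad
\frac{p_i+p_{i-1}}{u+v}=\frac{p_i}u+\frac{\sigma}{u(u+v)},
\end{equation}
closed on the left and open on the right.
The only further triples are $(1,0,+)$ and $(1,1,-)$.
To obtain $c_T$, keep the triples with $u(u+v)<T$ and replace the first endpoint by $p_i/u+\sigma/T$.

For $0\le j<t$ with $\gcd(j,t)=1$, define $0\le j^*<t$ by $jj^*\equiv-1\pmod t$.
If $j/t=[0;b_1,\dots,b_{2l}]$, then $j^*/t=[0;b_{2l},\dots,b_1]$.

\begin{lemma}\label{le:split}
The difference $w(j/t)-1-c_t(j/t)-c_t(j^*/t)$ lies in $\{0,1,2\}$.
It vanishes for all but $t^{1/2+o(1)}$ values of $j$.
\end{lemma}

\begin{proof}
Let $q_i^*$ be the denominators of the convergents of $j^*/t$.
For $0\le i<2l$ we have $|q_ij-p_it|=q^*_{2l-1-i}$.
So $c_t(j/t)$ counts the $i$ with $q_i<q^*_{2l-1-i}$, and by symmetry $c_t(j^*/t)$ counts those with $q_i>q^*_{2l-1-i}$.
By monotonicity, equality holds for at most two $i$.
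If it holds, then $q_i\le\sqrt t$ and $q_ij\equiv\pm q_i\pmod t$.
Thus $j\equiv\pm1\pmod{t/d}$ for some divisor $d\le\sqrt t$ of $t$.
\end{proof}

\subsection{Lattices and their weights}

Let $X_n$ be the set of lattices $\Lambda\subseteq\Z^2$ of row vectors such that $\Z^2/\Lambda$ is cyclic of order $n$.
Writing $(u:v)$ for $\Z(u,v)+n\Z^2$ identifies $X_n$ with the projective line over $\Z/n\Z$.
The group $\GL_2(\Z)$ acts transitively on the right.
For $k\mid n$ we put $\Lambda\bmod k=\Lambda+k\Z^2\in X_k$.
By the Chinese remainder theorem, $X_n=\prod_{p^e\parallel n}X_{p^e}$.

Each $\Lambda\in X_n$ is spanned by the rows of a unique matrix in Hermite form
\[
V(\Lambda)=\mat{d_1t}{0}{d_1j}{d_2},\qquad d_1d_2t=n,\quad 0\le j<t,\quad\gcd(j,t)=\gcd(d_1,d_2)=1,
\]
with $d_1,d_2>0$. We put $t(\Lambda)=t$ and define the \emph{weights}
\[
w(\Lambda)=w(j/t),\qquad W(B)=\sum_{\Lambda\in B}w(\Lambda)\quad\text{for }B\subseteq X_n .
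\]
If $\Lambda=(u:v)$, then $d_1=\gcd(u,n)$ and $d_2=\gcd(v,n)$.
So $t(\Lambda)$ is the product of the values of $t$ on the components of $\Lambda$.

A \emph{stratum} consists of all lattices with given $d_1,d_2$. There are $n^{o(1)}$ strata.
We call $(0:1)$ and $(1:0)$ the \emph{axes}.
For a prime $p\mid n$, the point $\Lambda\bmod p$ is $(0:1)$ if $p\mid d_1$, and $(1:0)$ if $p\mid d_2$.
Otherwise it is $(d_1j:d_2)=(-d_1:d_2j^*)$, which is not an axis.
For any $g\mid n$, the lattice $\Lambda\bmod g$ contains $(d_1\gcd(g,t),0)$. On a given stratum it therefore depends only on $j$ modulo $\gcd(g,t)$.

\begin{definition}
Choose $z_p\in X_p$ for every prime $p\mid n$ with $\eps_p=0$.
The corresponding \emph{candidate} is the set of $\Lambda\in X_n$ such that $\Lambda\bmod p\ne z_p$ for these primes and, if $\eps_3=-1$, such that $\Lambda\bmod3$ is not an axis.
The candidate is \emph{standard} if every $z_p$ is an axis.
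\end{definition}

\begin{lemma}\label{le:standard}
Every candidate has $\rho_nn$ elements. Every standard candidate has weight $E_n$.
\end{lemma}

\begin{proof}
The component in $X_{p^e}$ has $(p+\eps_p)p^{e-1}$ elements.
A standard candidate is a union of strata, of which $\prod_{p\mid n/t}(1+\eps_p)$ have a given value of $t$.
The weight of each of these is the sum of $w$ over the reduced fractions in $[0,1)$ with denominator $t$.
Expanding the product and summing over $t\mid n$ gives $E_n$.
\end{proof}

\subsection{Estimates from the literature}

\begin{enumerate}[(E1)]
\item Let $\psi(x)=\{x\}-\frac12$. The inequalities of Erd\H{o}s--Tur\'an and Koksma \cite[Chapter~2]{KN} give, for real $x_1,\dots,x_L$ and $K\ge1$,
\[
\sum_{i}\psi(x_i)\ll\frac LK+\sum_{1\le k\le K}\frac1k\Bigl|\sum_i\ee(kx_i)\Bigr|.
\]
The right side also bounds the number of integers among the $x_i$, so either value $\pm\frac12$ may be used for $\psi$ at such points.

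\item Weil's bound for Kloosterman sums and completion \cite[Chapters~11, 12]{IK} give, for any integer $a$ and any interval $I\subseteq(0,u)$,
\[
\Bigl|\sum_{v\in I,\ \gcd(v,u)=1}\ee(a\bar v/u)\Bigr|\ll\gcd(a,u)^{1/2}u^{1/2+o(1)}.
\]

\item If $q$ is an odd prime and $F\in\F_q[X]$ is not a constant times a square, then the sum of the Legendre symbols $\bigl(\frac{F(j)}q\bigr)$ over $j\in\F_q$ has absolute value at most $\sqrt q\deg F$ (Weil, see \cite[Chapter~11]{IK}).

\item For each $\eta>0$ there is $\alpha>0$ such that, for large $t$, at most $t^{1-\alpha}$ reduced fractions $j/t\in(0,1)$ satisfy $|s(j/t)-\kappa\log t|>\eta\log t$.
This is \cite[Theorem~1.2(2)]{DKMS}. For an earlier variance estimate see \cite{Byk}.
\end{enumerate}

\section{Construction of the optimal bound}\label{sec:constr}

By an \emph{orbit} we always mean an orbit of a cyclic subgroup of $\GL_2(\Z)$.

\subsection{Closed walks}

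\begin{proposition}\label{pr:period}
Let $a_1,\dots,a_k$ be positive integers, $x=[\overline{a_1,\dots,a_k}]$ and $\gamma=A_{a_1}\cdots A_{a_k}$.
Let $O\subseteq X_n$ be the $\gamma$-orbit of the lattice $\Lambda_0$ spanned by the rows of $N$. Then
\[
\per(h_N(x))\le L:=\sum_{i=1}^kW(OA_{a_1}\cdots A_{a_i}).
\]
The $a_i$ can be changed within their residue classes modulo $n$ so that equality holds.
\end{proposition}

\begin{proof}
Extend $(a_i)$ periodically, and put $r=|O|$ and $\Lambda_i=\Lambda_{i-1}A_{a_i}$. Then $L=\sum_{i=1}^{rk}w(\Lambda_i)$.
For a lattice with $j/t=[0;b_1,\dots,b_{2l}]$, the matrix $P=A_{b_1}\cdots A_{b_{2l}}$ has determinant $1$, first row $(t,j^*)$ and lower left entry $j$. Hence
\[
V(\Lambda)=PU,\qquad U=\mat{d_1}{-d_2j^*}{0}{d_2t},\qquad UA_a=\mat{d_1a-d_2j^*}{d_1}{d_2t}{0}.
\]
Let $P_i,U_i$ be these matrices for $\Lambda_i$.
Dividing $d_1a-d_2j^*$ by $d_2t$ with remainder, we obtain integers $e_i$ with
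\begin{equation}\label{eq:step}
U_{i-1}A_{a_i}=A_{e_i}V(\Lambda_i)=A_{e_i}P_iU_i,
\end{equation}
and $e_i\ge1$ if $a_i\ge2n$.
The number $y=h_{U_0}(x)$ is $\GL_2(\Z)$-equivalent to $h_N(x)$. It is the attracting fixed point of
\[
\delta=U_0\gamma^rU_0^{-1}=A_{e_1}P_1\cdots A_{e_{rk}}P_{rk}\in\GL_2(\Z).
\]

For rational $z>0$ we have $h_U(z)>-j^*/t$. So Lemma~\ref{le:length} and \eqref{eq:step} give
\[
s\bigl(h_{U_{i-1}}(a_i+1/z)\bigr)\le s\bigl(h_{U_i}(z)\bigr)+w(\Lambda_i).
\]
With $z_0=h_{U_0}(1)$, iteration yields $s(h_\delta^M(z_0))\le ML+s(z_0)$ for all $M\ge1$.
On the other hand, by the classical description of the stabilizer of a quadratic irrational, $\pm\delta$ is conjugate in $\GL_2(\Z)$ to $\delta_0^f$ for some $f\ge1$. Here $\delta_0$ is the product of the $A_b$ along a shortest period of $y$.
Thus $s(h_\delta^M(z_0))/M\to f\per(y)$, and $\per(y)\le L$.

For the last assertion, make all $a_i\ge2n$.
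Let $\eta>1$ be the larger eigenvalue of $\gamma$.
We claim that $a_1$ can be chosen so that $\eta$ is the fundamental unit of $\Q(x)$.
A real quadratic unit greater than $1$ is determined by its trace and norm.
Over all fields there are therefore $O(Y)$ such units up to $Y$, and only $O(\sqrt Y)$ of them are proper powers of others.
As $a_1$ runs through its residue class, the trace of $\gamma$ runs through an increasing arithmetic progression.
The number of values $\eta\le Y$ thus grows linearly in $Y$, which proves the claim.

Now $\delta$ is a product of $L$ matrices $A_b$ with $b\ge1$. So $\delta=\delta_0^f$ and $L=f\per(y)$.
A rational matrix with eigenvector $(x,1)^T$ is determined by the corresponding eigenvalue.
For $U_0^{-1}\delta_0U_0$ this eigenvalue is a unit $\eta^{r'}$ with $fr'=r$.
Hence $\delta_0U_0=U_0\gamma^{r'}$, so $\gamma^{r'}$ fixes $\Lambda_0$.
It follows that $r'=r$ and $f=1$.
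\end{proof}

Consider the finite directed graph whose vertices are the orbits in $X_n$ and whose edges are $O\to OA_a$, labelled by $a\in\{1,\dots,n\}$.

\begin{theorem}\label{thm:walk}
For every $n$, the number $R_n$ is the largest mean value of $W$ on a directed cycle of this graph.
In particular, $R_n$ is rational and $R_n\le\max_OW(O)$.
Moreover, $\sup_x\per(h_N(x))/\per(x)=R_n$ for each $N$ with $|\det N|=n$.
\end{theorem}

\begin{proof}
Let $\mu$ be the largest mean.
Replacing $(N,x)$ by $(Ng,h_g^{-1}(x))$ with $g\in\GL_2(\Z)$ changes neither period.
So for the upper bound we may take $x$ purely periodic and $k=\per(x)$ in Proposition~\ref{pr:period}.
There $L$ is the weight of a closed walk of length $k$, whence $L\le k\mu$.

Conversely, take a cycle of mean $\mu$ through a vertex $O$, with label word $\mathbf u$.
By transitivity we may assume that $\Lambda_0\in O$.
Let $O$ be an orbit of $\gamma$.
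The matrices $A_a$, $a\in\Z$, generate $\GL_2(\Z)$, so they generate its finite image modulo $n$ as a semigroup.
Hence $\gamma$ is congruent to the product along some word $\mathbf v$.
For infinitely many $M$, the product along $\mathbf u^M\mathbf v$ is also congruent to $\gamma$.
Proposition~\ref{pr:period} then gives $x$ with $\per(x)\le M|\mathbf u|+|\mathbf v|$ and $\per(h_N(x))\ge M|\mathbf u|\mu$.
Let $M\to\infty$.
\end{proof}

\begin{proposition}\label{pr:lower}
Some standard candidate is an orbit, and $R_n\ge E_n$.
\end{proposition}

\begin{proof}
Put $D=-1$ if $\eps_p=1$ for an odd prime $p$, or if $4\mid n$ and $\eps_2=1$. Otherwise put $D=1$.
For each $p^e\parallel n$ we choose a matrix of determinant $D$ modulo $p^e$.
\begin{itemize}
\item Let $\eps_p=0$. If $D=-1$, then $p\equiv1\pmod4$, so in all cases $D$ has a square root modulo $p^e$. The matrix $\sqrt D\smat1011$ permutes the $p^e$ points $(u:1)$ cyclically.
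\item Let $p=2$ and $\eps_2=1$. The matrix $A_1$ acts transitively on $X_2$ and on $X_4$, which have $3$ and $6$ points.
\item Let $p=3$ and $\eps_3=-1$. The matrix $\smat0{-1}10$ exchanges the two points of $X_3$ that are not axes.
\item Let $p$ be odd and $\eps_p=1$. Identify $(\Z/p^e\Z)^2$ with the unramified quadratic extension $\mathcal O$ of $\Z/p^e\Z$. The group $\mathcal O^\times/(\Z/p^e\Z)^\times$ is cyclic of order $(p+1)p^{e-1}$ and acts transitively on $X_{p^e}$. The norm of a generator is a nonsquare. As $p\equiv3\pmod4$, a scalar multiple of it has norm $-1$.
\end{itemize}
By the definition of the $\eps_p$, the lengths of these cycles are pairwise coprime.
The resulting matrix modulo $n$ lifts to $\GL_2(\Z)$, and the product $O$ of the cycles is one of its orbits.
Both $O$ and $OA_0$ are standard candidates, and $A_0^2=I$.
So $O\to OA_0\to O$ is a closed walk of mean weight $E_n$.
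\end{proof}

\subsection{Long orbits}

Call a subset of $X_k$ \emph{affine} if it is defined by exactly one condition $\Lambda\bmod p\ne z_p$ for each prime $p\mid k$. Such a set has $k$ elements.

\begin{proposition}\label{pr:orbits}
An orbit $O\subseteq X_n$ with $|O|>0.9\rho_nn$ has one of the following properties, where $B'$ denotes an affine subset of $X_{n/6}$ or $X_{n/12}$.
\begin{enumerate}[(a)]
\item $O$ is contained in a candidate.
\item $\eps_3=-1$ and $O\subseteq A\times B'$, where $A\subseteq X_6$ and $|A|=6$.
\item $\gcd(n,72)=12$ and $O\subseteq A\times B'$, where $A\subseteq X_{12}$ is an orbit of length $12$ that maps onto $X_2$ and onto $X_3$.
\item $\eps_3=-1$, $O\subseteq X_6\times B'$, and $\chi\chi'=1$ on $O$.
Here $\chi\colon X_3\to\{\pm1\}$ has mean zero, and $\chi'(u:v)=\bigl(\frac{Q(u,v)}q\bigr)$ for a prime $q\mid n/6$ and a product $Q$ of two independent linear forms over $\F_q$.
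The point of $X_q$ omitted by $B'$ is a zero of $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $O$ be an orbit of $\gamma$, and put $y=|O|/n$, so that $y>0.9\rho_n\ge0.9$.
For $p^e\parallel n$, let $r_p$ and $\ell_p$ be the sizes of the images of $O$ in $X_{p^e}$ and $X_p$, and put $y_p=r_p/p^e$.
Then $|O|=\lcm_p r_p$, $\ell_p\mid r_p$ and $y_p\le\ell_p/p$.
Call $p$ \emph{full} if $\ell_p=p+1$. Otherwise $y_p\le1$.
We use three local facts.
\begin{enumerate}[(i)]
\item Let $p$ be odd. If $\ell_p>1$, then $\ell_p$ is the order of $\gamma$ in $\mathrm{PGL}_2(\F_p)$, so it equals $p$ or divides $p\pm1$.
If $\det\gamma$ is a square modulo $p$, then $\ell_p=p$ or $\ell_p\le(p+1)/2$. If it is not, then $\ell_p$ is $1$ or even.
In particular, an odd prime can be full only if it lies in $\PP$ and $\det\gamma=-1$.
\item Either $3\mid r_3$ or $r_3\mid4$. Indeed, $\mathrm{PGL}_2(\F_3)$ is the symmetric group on four letters, and the kernel of reduction from $3^e$ to $3$ is a $3$-group.
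\item If $2$ is not full, then $r_2$ is a power of $2$.
If it is full, then the trace $\tau$ of $\gamma$ is odd.
When $\det\gamma=1$, the matrix $\gamma^3=(\tau^2-1)\gamma-\tau I$ is then scalar modulo $8$.
For either determinant this applies to $\gamma^2$, and repeated squaring gives $r_2\mid3\cdot2^{e-2}$ for $e\ge3$.
For $e=2$ we have $r_2\in\{3,6\}$, and $r_2=6$ requires $\det\gamma=-1$.
\end{enumerate}

\emph{Case 1: no odd prime is full.}
Suppose that $2$ is full and $\eps_2=0$.
If $8\mid n$, or if $4\parallel n$ and $r_2=3$, then $y\le y_2\le3/4$.
If $4\parallel n$ and $r_2=6$, then $\det\gamma=-1$ and there is a prime $p\in\PP$. By (i), $y_p\le1/3$ or $r_p$ is even, so again $y\le3/4$.
If $2\parallel n$, then $9\mid n$ and $r_2=3$, and (ii) gives $y\le2/3$.
All of this is impossible, so no prime with $\eps_p=0$ is full.
This gives (a) unless $\eps_3=-1$. In that case $\lcm(\ell_2,\ell_3)\le6$, and we get (b).

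\emph{Case 2: an odd prime $p$ is full.}
Then $p\in\PP$, $\det\gamma=-1$ and $4\mid r_p$. Hence
\begin{equation}\label{eq:y}
y\le y_p\prod_{q\mid n,\ q\ne p}y_q',\qquad y'_q=\frac{y_q}{\gcd(r_q,4)}.
\end{equation}
If an odd prime divides two of the local lengths, the right side may be divided by that prime.
We have $y_p\le4/3$, and $y_p\le8/7$ if $p\ne3$.
For $q\equiv1\pmod4$ we have $y'_q\le1$.
For $q\in\PP\setminus\{p\}$, fact (i) gives $y'_q\le1/2$, and even $y'_q\le1/3$ unless $\ell_q=q-1$.
By (iii), $y'_2\le1/2$ unless $2$ is full and $8\nmid n$.
Three possibilities remain.

\emph{$n$ is odd.}
Then $\PP=\{p\}$ by \eqref{eq:y}. If $\eps_p=1$, we have (a).
Otherwise $p+1$ and $n$ share a prime $q\equiv1\pmod4$.
By (i), either $q$ divides both $r_p$ and $r_q$, or $y_q\le3/5$.
In both cases $y\le4/5$, a contradiction.

\emph{$4\parallel n$ and $2$ is full.}
Here $y_2'=3/4$, so \eqref{eq:y} forces $\PP=\{3\}$, $3\nmid r_3$ and, by (ii), $9\nmid n$.
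Since $\lcm(r_2,4)=12$, we have (c).

\emph{$2\parallel n$ and $2$ is full.}
Here $y_2'=3/2$. If $9\mid n$, then (ii) gives $y\le8/9$. So $9\nmid n$ and $\eps_2=1$.
Suppose that $\PP=\{p\}$. If $\eps_p=1$, we have (a).
Otherwise $\rho_n=3/2$, and $p+1$ is divisible by $3$ or by a prime $q\mid n$ with $q\equiv1\pmod4$.
As for odd $n$, this gives $y\le\frac45\cdot\frac32$, a contradiction.

Finally, suppose that $|\PP|\ge2$.
Then \eqref{eq:y} forces $p=3$, $\PP=\{3,q\}$ and $\ell_q=q-1$. In particular, $\eps_3=-1$.
As $\gamma$ is a $4$-cycle on $X_3$, there is $\chi\colon X_3\to\{\pm1\}$ that changes sign under $\gamma$.
As $q\ge7$ and $\ell_q=q-1$, the matrix $\gamma$ has two fixed points in $X_q$, and $O$ avoids them.
Let $Q$ be the product of linear forms vanishing at these points.
Then $\gamma$ multiplies $Q$ by $\det\gamma=-1$, so it changes the sign of $\chi'$.
Thus $\chi\chi'$ is a nonzero constant on $O$. After replacing $\chi$ by $-\chi$ if necessary, we have (d).
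\end{proof}

\subsection{Weights of sets defined by congruences}

Long orbits can have the same size, so the leading term of their weights does not separate them.
The next lemma is a form of Porter's theorem \cite{Porter} for shifted grids.
We need it uniformly in the shift, and also for $T$ larger than the number of points.

\begin{lemma}\label{le:grid}
There is a constant $\kappa_0$ such that, uniformly for integers $1\le M\le T$ and real $\theta$,
\[
\sum_{i=0}^{M-1}c_T\Bigl(\frac{i+\theta}M\Bigr)=M\Bigl(\frac\kappa2\log T+\kappa_0\Bigr)+O\bigl(T^{8/9+o(1)}\bigr).
\]
\end{lemma}

\begin{proof}
We use the intervals described after \eqref{eq:cyl}.
An interval with endpoints $\beta<\beta'$ contains $M(\beta'-\beta)+\psi(M\beta-\theta)-\psi(M\beta'-\theta)$ points of the grid, with the appropriate values $\pm\frac12$ of $\psi$ at integers.

The region $0<v<u$, $u(u+v)<Y$ has area $\frac12Y\log2$.
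By M\"obius inversion, the number of triples $(u,v,\sigma)$ with $u(u+v)<Y$ is $Z(Y)=\frac\kappa2Y+O(\sqrt Y\log2Y)$.
So the intervals have total length
\[
\int_1^TZ(Y)\frac{dY}{Y^2}=\frac\kappa2\log T+\kappa_0+O(T^{-1/2}\log2T).
\]

The $\psi$-terms with $u\le T^{4/9}$ contribute $O(T^{8/9})$.
To the others we apply (E1) with $K=T^{1/9}$, separately for each sign and each kind of endpoint.
For fixed $k$ and $u$, this leads to the sum of $\ee\bigl(kM(\phi(v)-\bar v/u)\bigr)$ over the $v$ coprime to $u$ in an interval. Here $\phi(v)$ is $1/T$ or $1/(u(u+v))$.
The variation of $kM\phi$ is at most $kT/u^2$, and $kT/u^2\ge1$.
By (E2) and partial summation, the sum is $\ll kT^{1+o(1)}\gcd(kM,u)^{1/2}u^{-3/2}$.
Splitting according to the divisors of $kM$ gives
\[
\sum_{u>T^{4/9}}\gcd(kM,u)^{1/2}u^{-3/2}\ll T^{-2/9+o(1)}.
\]
The total is therefore $\ll T/K+KT^{7/9+o(1)}\ll T^{8/9+o(1)}$.
\end{proof}

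For $g\mid n$, a \emph{box of level $g$} is a subset of $X_n$ defined by an arbitrary condition on $\Lambda\bmod g$ and by at most one condition $\Lambda\bmod p\ne z_p$ for each prime $p\mid n$ with $p\nmid g$.
Candidates are boxes of level $1$ or $3$.
Put $\kappa_1=1+2\kappa_0$.

\begin{proposition}\label{pr:box}
Let $B$ be a box of level $g$.
\begin{enumerate}[(1)]
\item We have $W(B)=\sum_{\Lambda\in B}\bigl(\kappa\log t(\Lambda)+\kappa_1\bigr)+O(gn^{9/10})$.
\item Let $g\le3$ and $n=mq$, where $q\nmid g$ is a prime at which $B$ has no condition. Put $B_z=\{\Lambda\in B\colon\Lambda\bmod q=z\}$.
If $z_0\in X_q$ is an axis and $z\in X_q$ is not, then
\[
W(B_z)-W(B_{z_0})\ge\kappa|B_z|\log\min(q,m^{1/20})-O(m^{19/20}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix a stratum that meets $B$.
The corresponding residues $j$ are described by a condition modulo $\gcd(g,t)$ and by the exclusion of one or two classes modulo each other prime factor of $t$.
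Let $\omega(n)$ be the number of prime factors of $n$.
By inclusion--exclusion, the indicator of these $j$ is a signed sum of at most $g3^{\omega(n)}$ indicators of residue classes, with moduli dividing $t$.
The set of the corresponding $j^*$ has the same form.
When $j$ runs through a class modulo $k\mid t$, the points $j/t$ form a shifted grid with $t/k$ points.
Apply Lemma~\ref{le:split}, then Lemma~\ref{le:grid} with $T=t$, and sum over the strata.
The total error is $O(gn^{8/9+o(1)})$.

(2) Both $3^{\omega(n)}$ and the number of strata are $O(m^{o(1)})$.
Let $D(\Lambda)$ be the largest divisor of $d_1d_2$ coprime to $q$.
The sets $B_z$ and $B_{z_0}$ have equal size and differ only in the component at $q$. So $D$ has the same distribution on both.

On $B_{z_0}$ we have $t\le m/D$. The proof of (1) therefore gives
\[
W(B_{z_0})\le\sum_{\Lambda\in B_{z_0}}\Bigl(\kappa\log\frac m{D(\Lambda)}+\kappa_1\Bigr)+O(m^{9/10}).
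\]
On a stratum that meets $B_z$ we have $t=qm/D$, and both $j$ and $j^*$ are fixed modulo $q$.
So all the grids that occur have at most $m/D$ points.
Put $\lambda=\min(q,m^{1/20})$ and $T=\lambda m/D\le t$.
Lemma~\ref{le:split} gives $w(j/t)\ge1+c_T(j/t)+c_T(j^*/t)$.
As $T^{8/9}\le m^{14/15}$, Lemma~\ref{le:grid} yields
\[
W(B_z)\ge\sum_{\Lambda\in B_z}\Bigl(\kappa\log\frac{\lambda m}{D(\Lambda)}+\kappa_1\Bigr)-O(m^{19/20}).
\]
Subtracting the two inequalities finishes the proof.
\end{proof}

In a standard candidate, the proportion of lattices with $p^i\mid n/t(\Lambda)$ is at most $2p^{-i}$.
The mean of $\log(n/t(\Lambda))$ is thus at most $\sum_{p\mid n}2\log p/(p-1)\ll\log\log 3n$.
Part (1) gives
\begin{equation}\label{eq:En}
E_n=\kappa\rho_nn\log n+O(n\log\log 3n).
\end{equation}
The same argument for the set of points $(u:1)$ gives $G(n)=\kappa n\log n+O(n\log\log 3n)$.

\subsection{A sum twisted by the Legendre symbol}

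Case (d) of Proposition~\ref{pr:orbits} needs a different argument when $q$ is large.
We show that the sequence $c_t(j/t)$ has few local patterns and then use high moments.
The same principle underlies the deduction of Sarnak's conjecture on the M\"obius function from Chowla's conjecture, see \cite{Sarnak}.

\begin{lemma}\label{le:twist}
Let $q\mid t$ be an odd prime and let $F\in\F_q[X]$ be squarefree of degree $1$ or $2$.
Let $f_0\colon\Z\to[-1,1]$ have a period that divides $t$ and is coprime to $q$.
Put $f(j)=f_0(j)\bigl(\frac{F(j)}q\bigr)$. Then
\[
\sum_{j\bmod t}f(j)\,c_t(j/t)\ll tq^{-1/320}(\log t)^2.
\]
\end{lemma}

\begin{proof}
Put $H=\lfloor q^{1/80}\rfloor$ and $Y=\sqrt t/H\ge1$.
Call $j$ \emph{good} if $|uj-at|>Y+(H+1)u$ for all integers $a$ and $1\le u\le2Y$.
Each $u$ excludes $O(HY)$ residues, so only $O(t/H)$ residues $j$ are not good.
We claim that, for good $j$, the vector
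\[
\mathbf c(j)=\bigl(c_t((j+k)/t)\bigr)_{1\le k\le H}
\]
takes $O(H^{20}\log t)$ values.

Let $j$ be good.
The interval $[j/t,(j+H)/t]$ is at distance more than $1/t$ from every fraction with denominator at most $2Y$.
By \eqref{eq:cyl}, the convergents with denominators at most $Y$ contribute the same amount to all entries of $\mathbf c(j)$.
This amount has $O(\log t)$ possible values.

For the other convergents, consider the lattice $L_j=\{(u,uj-at)\colon u,a\in\Z\}$.
It has no nonzero vector of length at most $Y$.
By \eqref{eq:cyl}, the counted convergents $a/u$ of $(j+k)/t$ with $u>Y$, taken with their predecessors, correspond exactly to the ordered bases $(u,y),(v,y')$ of $L_j$ with the following properties:
\begin{itemize}
\item $0<v<u$, $u>Y$ and $|y-ku|>u$;
\item exactly one of $y-ku$ and $y+y'-k(u+v)$ is negative.
\end{itemize}
For such a basis, $u<\sqrt t$ and $|y-ku|,|y'-kv|\le t/u$.
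So both vectors have length $O(H\sqrt t)$, and their coordinates in a reduced basis $\mathbf b_1,\mathbf b_2$ of $L_j$ are $O(H^2)$.
Whether two vectors form a basis depends only on these coordinates.
The other conditions depend only on the signs of $u$, $u-Y$ and $y-ku$, for $0\le k\le H+1$ and for the vectors $(u,y)$ with coordinates $O(H^2)$.
These are $O(H^5)$ affine functions of $(\mathbf b_1,\mathbf b_2)\in\R^4$, and the family does not depend on $j$.
Since $M$ hyperplanes in $\R^4$ determine $O(M^4)$ faces, there are $O(H^{20})$ sign patterns. The claim follows.

Next, fix real numbers $x_1,\dots,x_H\ll\log t$.
For $1\le k_1,\dots,k_{80}\le H$, let $K$ be the set of values that occur an odd number of times.
The product $\prod_iF(X+k_i)$ is a constant times a square only if $K=\emptyset$.
This is clear for $\deg F=1$.
For $\deg F=2$, the set $K\subsetneq\F_q$ would have to be invariant under translation by the nonzero difference of the roots of $F$.
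There are $O(H^{40})$ tuples with $K=\emptyset$.
Applying (E3) and the Chinese remainder theorem to the others, we get
\[
\sum_{j\bmod t}\Bigl(\sum_{k=1}^Hx_kf(j+k)\Bigr)^{80}\ll t(\log t)^{80}\bigl(H^{40}+H^{80}q^{-1/2}\bigr)\ll tH^{40}(\log t)^{80}.
\]

Put $Z_j=\sum_{k=1}^Hf(j+k)c_t((j+k)/t)$.
Summing the last estimate over the possible vectors $\mathbf c(j)$ gives $\sum_{j\text{ good}}Z_j^{80}\ll tH^{60}(\log t)^{81}$.
By H\"older's inequality, $\sum_{j\text{ good}}|Z_j|\ll tH^{3/4}(\log t)^2$.
The other $j$ contribute $O(t\log t)$.
The sum in the lemma equals $H^{-1}\sum_jZ_j$, so the result follows.
\end{proof}

\begin{corollary}\label{co:twist}
In case (d) of Proposition~\ref{pr:orbits}, we have $W(O)\le\frac12W(X_6\times B')+o(n)$, uniformly as $n\to\infty$.
\end{corollary}

\begin{proof}
Put $B=X_6\times B'$.
On $B$, the indicator of $O$ is at most $\frac12(1+\chi\chi')$.
So it suffices to show that $\sum_{B}\chi\chi'w=o(n)$.
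The condition defining $B$ at $q$ may be dropped, since $\chi'$ vanishes at the omitted point.

Let $q\le n^{1/20}$.
Apply Proposition~\ref{pr:box}(1) to the two boxes of level $6q$ on which $\chi\chi'=\pm1$.
The error is $O(n^{19/20})$.
The main term vanishes, because $\chi$ and $\chi'$ both have mean zero and $\log t(\Lambda)$ is a sum of functions of single components.

Let $q>n^{1/20}$.
The strata with $q\mid d_1d_2$ contain $O(|X_n|/q)$ lattices, each of weight $O(\log n)$. They contribute $o(n)$.
On any other stratum, $q\mid t$ and
\[
\chi'=\Bigl(\frac{Q(d_1j,d_2)}q\Bigr)=\Bigl(\frac{Q(-d_1,d_2j^*)}q\Bigr).
\]
Both polynomials are squarefree of degree $1$ or $2$.
Replace $w$ by $1+c_t(j/t)+c_t(j^*/t)$ using Lemma~\ref{le:split}, and sum the last term over $j^*$.
The factor $\chi$ and the conditions at the primes other than $q$, including coprimality, make up the function $f_0$.
Admitting the residues divisible by $q$ costs $O(tq^{-1}\log t)$.
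We now apply (E3) to the constant term and Lemma~\ref{le:twist} to the other two.
Each of the $n^{o(1)}$ strata contributes $O(nq^{-1/320}(\log n)^2)$, so the total is $o(n)$.
\end{proof}

\subsection{The upper bound and the proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{pr:reduce}
If $n$ is large enough, then for every orbit $O\subseteq X_n$ there is a candidate of weight at least $W(O)$.
\end{proposition}

\begin{proof}
Suppose first that $|O|\le0.9\rho_nn$.
Apply (E4) on each stratum, with $\eta=0.05\kappa$ and, as we may, with $\alpha<1$.
All but $n^{1-\alpha+o(1)}$ lattices in $X_n$ have weight at most $1.05\kappa\log n+2$, and the rest have weight $O(\log n)$.
Hence $W(O)\le0.945\kappa\rho_nn\log n+O(n)$. By \eqref{eq:En}, this is less than the weight $E_n$ of a standard candidate.

Otherwise Proposition~\ref{pr:orbits} applies, and in case (a) there is nothing to prove.
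For $g\in\{6,12\}$ and $A\subseteq X_g$, put $\lambda(A)=\sum_{z\in A}\log t(z)$.
By Proposition~\ref{pr:box}(1),
\begin{equation}\label{eq:compare}
W(A\times B')=|A|\,\Phi+\kappa\frac ng\lambda(A)+O(n^{9/10}),
\end{equation}
where $\Phi$ depends only on $B'$.

In cases (b) and (d), let $A^*\subseteq X_6$ consist of the six points with $3\mid t(z)$. Then $A^*\times B'$ is a candidate.
We have $t\ge3$ on $A^*$ and $t\le2$ on the other six points of $X_6$.
So $\lambda(A^*)$ exceeds $\frac12\lambda(X_6)$, and it exceeds $\lambda(A)$ for every other set $A$ of six points.
The assertion follows from \eqref{eq:compare} and Corollary~\ref{co:twist}.

In case (c), all $\eps_p$ vanish.
Let $A^*\subseteq X_{12}$ consist of the twelve points $(u:1)$. Then $A^*\times B'$ is a candidate and $\lambda(A^*)=15\log2+8\log3$.
The orbit $A$ covers each of $X_2$ and $X_3$ evenly.
So exactly four of its points have $4\mid t(z)$, and exactly six have $3\mid t(z)$.
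Thus $\lambda(A)\le16\log2+6\log3<\lambda(A^*)$, and \eqref{eq:compare} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{pr:lower} gives $R_n\ge E_n$.
By Theorem~\ref{thm:walk} and Proposition~\ref{pr:reduce}, there is $n_1$ such that, for $n\ge n_1$, the number $R_n$ is at most the weight of some candidate.

We make this candidate standard, one prime at a time.
Suppose that $z_q$ is not an axis, and put $m=n/q$.
Let $B$ be the box obtained by dropping the condition at $q$.
Replacing $z_q$ by an axis $z_0$ changes the weight by $W(B_{z_q})-W(B_{z_0})$.
Since $|B_{z_q}|=\rho_nm\ge m$, Proposition~\ref{pr:box}(2) bounds this change from below by
\[
\kappa m\log\min(2,m^{1/20})-O(m^{19/20}).
\]
So there are absolute constants $m_1$ and $C_1$ such that the change is positive for $m\ge m_1$ and at least $-C_1$ for all $m$.
If $n\ge m_1^2$, then at most one prime $q\mid n$ has $n/q<m_1$.

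Put $m_0=\max(n_1,m_1^2)$.
By Lemma~\ref{le:standard}, we obtain $R_n\le E_n+C_1$ for $n\ge m_0$. We also obtain $R_n\le E_n$ if $n/q\ge m_0$ for all primes $q\mid n$.
The finitely many $n<m_0$ are covered by enlarging the constant.

If $n$ is prime, then $W(X_n)=G(n)+1$ and $E_n=G(n)+\eps_n$.
When $\eps_n=0$ we have $n\equiv1\pmod4$, and every orbit omits a point by fact (i) in the proof of Proposition~\ref{pr:orbits}.
All weights are at least $1$, so $R_n\le E_n$ for every prime $n$.

The optimality for each $N$ is part of Theorem~\ref{thm:walk}.
The lower bound on $\per(h_N(x))$ and its optimality follow by passing to the adjugate of $N$, which induces $h_N^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first statement follows from Theorem~\ref{thm:main} and \eqref{eq:En}.
If $n$ is the product of the primes up to $p$, then $p\asymp\log n$. Summing over the squarefree $d\le p$, we get
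$S_n\ge\sum_{d}G(n/d)\gg n\log n\log p$.
\end{proof}

\section{Concluding remarks and numerical values}\label{sec:concl}

Table~\ref{tab} compares $E_n$ with the bound $S_n$ and with the largest ratios found by computer in \cite[Section~4]{RS}.
The experimental values equal $E_n$, except at $n=15$ and $n=20$. There Proposition~\ref{pr:lower} gives a better lower bound.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccccc}
$n$&7&8&9&13&14&15&18&20&24\\\hline
$S_n$&24&36&36&52&80&76&120&120&164\\
experiment in \cite{RS}&24&26&36&51&80&67.2&68&104.4&90\\
$E_n$&24&26&36&51&80&68&68&106&90
\end{tabular}
\caption{Values of $S_n$ and $E_n$ for some small determinants.}\label{tab}
\end{table}

We expect that $R_n=E_n$ for all $n$.
We have not proved this for $n=mq$ with $q$ prime and $2\le m<m_0$, and we have not computed $m_0$ or $C$.
In particular, for the composite $n$ in the table, Theorem~\ref{thm:main} gives $R_n\ge E_n$ but does not assert equality.
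Any single $n$ can be decided by the finite computation in Theorem~\ref{thm:walk}.
For large $n$, the only missing step is the inequality $W(B_z)\ge W(B_{z_0})$ of Proposition~\ref{pr:box}(2) for the finitely many cofactors $m<m_1$.

\end{document}
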